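# Least squares in nonlinear autoregressions: exact rates, arbitrary features, and when truncation is needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a non-divergent nonlinear autoregression with regular features, Liu and Li proved that the least eigenvalue of the information matrix grows at least like the number $N_t$ of visits to a ball. They deduced consistency for a Gaussian random parameter. For a fixed parameter they obtained the squared-error rate $\log N_t/N_t$ for a truncated estimator.

We remove the smoothness assumptions, identify the limit of the eigenvalue ratio, and obtain the exact rate $\log\log N_t/N_t$, with its constant, in both settings. For the untruncated estimator at a fixed parameter, we prove an error bound that does not involve the size of the features. We also show that positive recurrence implies strong consistency without moment conditions on the features. Finally, we show that the untruncated estimator can be unbounded under arbitrarily mild null recurrence.

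## 1. Setting and known results

Consider
$$y_{t+1}=\theta^\top\phi(X_t)+w_{t+1},\qquad X_t=(y_t,\dots,y_{t-n+1}),$$
where $\phi:\mathbb R^n\to\mathbb R^m$ is Borel. The $w_t$ are i.i.d. with density $\rho$, mean zero and variance $\sigma^2<\infty$. The state $X_0$ is deterministic; an independent random $X_0$ is handled by conditioning. Write $\phi_s=\phi(X_s)$ and
$$V_t=I+\sum_{s<t}\phi_s\phi_s^\top,\qquad S_t=\sum_{s<t}\phi_sw_{s+1},\qquad \lambda_t=\lambda_{\min}(V_t).$$
The recursive least squares estimator with deterministic initial value $\hat\theta_0$ has error
$$e_t=\hat\theta_t-\theta=V_t^{-1}(e_0+S_t).$$

A superscript $R$ means that the estimator uses the truncated regressors $\phi_s1\{|X_s|\le R\}$. Thus $R=\infty$ is the ordinary estimator. Fix $M>0$, and let $B=\{|z|\le M\}$ and $N_t=\#\{s<t:X_s\in B\}$.

**The theorem of Liu and Li** [1, Theorems 2.1–2.3]. Assume that $\phi$ is identifiable and continuous, and is either additive and locally smooth or satisfies a Jordan-measure condition on its level sets. For $n=1$, local boundedness may replace global continuity. Assume that $\rho$ is bounded, locally bounded below, and has a moment of order greater than 2. Then, a.s. on $\{N_t\to\infty\}$:

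- For Gaussian noise and a Gaussian random $\theta$, $\liminf\lambda_t/N_t>0$. Hence $e_t\to0$ by Sternby's theorem [3].
- For fixed $\theta$ and large finite $R$, $\liminf\lambda_t^R/N_t>0$. If $M\ge R$, then $|e^R_t|^2=O(\log N_t/N_t)$.

**Other results.** For general adaptive regressors, Lai and Wei [2] proved
$$|e_t|^2=O(\log\lambda_{\max}(V_t)/\lambda_t).\tag{1}$$
Its iterated-logarithm refinements retain the logarithm of the condition number [9]. Chen, Qian, Rakhlin and Zhivotovskiy [8] showed that no nontrivial scale-free self-normalized bound holds in general when $m\ge2$. They obtain one when the conditional laws of the regressors have bounded densities with respect to a fixed probability measure. That condition generally fails here if $n\ge2$ or the drift is unbounded.

Yao [4] proved a law of the iterated logarithm (LIL) for stable nonlinear autoregressions. Li, Tjøstheim and Gao [5] proved weak limit theorems for Harris recurrent regressors, using truncation for non-integrable features. The finite-sample bounds of [6] assume polynomially bounded features, and those of [7] assume analytic features and bounded trajectories. These last two papers also allow control inputs, which we do not consider.

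## 2. Results

Several results use the following hypothesis.

**(H)** $\rho$ is bounded away from zero on compact sets, $\phi$ is bounded on compact sets, and $x^\top\phi=0$ Lebesgue-a.e. only for $x=0$.

Each set of assumptions in [1] implies (H). The last clause is necessary for $\lambda_t\to\infty$, because $X_s$ has a density for $s\ge n$.

Under (H), the subspaces $\{x:x^\top\phi=0\text{ a.e. on }|z|\le R\}$ decrease to $\{0\}$. They therefore equal $\{0\}$ for all $R\ge R_\phi$, for some finite $R_\phi$.

**Theorem 1 (exact excitation and rate).** Assume (H) and fix $\theta$. Either $|X_t|\to\infty$ a.s., or $(X_t)$ is Harris recurrent. In the recurrent case let $\pi$ be the invariant measure with $\pi(B)=1$. For $R\in[R_\phi,\infty]$ put
$$\Lambda_R=\inf_{|x|=1}\int_{|z|\le R}(x^\top\phi(z))^2\,\pi(dz)\in(0,\infty].$$

(a) $\lambda_t^R/N_t\to\Lambda_R$ a.s.

(b) If $\int_{|z|\le R}|\phi|^2d\pi<\infty$, which is automatic for finite $R$, then
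$$\limsup_{t\to\infty}\frac{N_t|e_t^R|^2}{2\log\log N_t}=\frac{\sigma^2}{\Lambda_R}\quad\text{a.s.}\tag{2}$$

**Theorem 2 (exact Bayesian rate).** Let the noise be Gaussian and let $\phi$ be any Borel map. The following hold for Lebesgue-a.e. $\theta$, and hence under every absolutely continuous prior.

(a) Almost surely on $\{\lambda_t\to\infty\}$, whether or not the trajectory diverges,
$$\limsup_{t\to\infty}\frac{\lambda_t|e_t|^2}{2\log\log\lambda_t}\le\sigma^2 .$$

(b) If (H) holds and the chain is recurrent, then (2) holds for $R=\infty$ with no integrability condition. Here $1/\infty=0$.

The remaining results concern the untruncated estimator at a fixed $\theta$, which [1] does not treat. When $\rho\le\bar\rho<\infty$, put
$$Y_t=\max_{1\le s\le t}|y_s|,\qquad L_t=\log(1+t)+\log(2+2\bar\rho Y_t).$$
Let $Q_t=S_t^\top(V_t-I)^+S_t$, where $+$ denotes the pseudoinverse. Define
$$\kappa(z,x)=E_z\min\{1,(x^\top\phi(X_n))^2\},\qquad \mathcal I_t=\inf_{|x|=1}\sum_{s=n}^{t-1}\kappa(X_{s-n},x).$$

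**Theorem 3 (arbitrary features).** Let $\rho\le\bar\rho$. Let $\theta$ and the Borel map $\phi$ be arbitrary, and let $t\ge1$ and $0<\delta<1$.

(a) If $Ee^{aw_1}\le e^{\nu^2a^2/2}$ for all real $a$, then with probability at least $1-\delta$,
$$Q_t\le28\nu^2\big(mnL_t+\log(2/\delta)\big).$$
Consequently,
$$|e_t|^2=O(L_t/\lambda_t)\quad\text{a.s.}\tag{3}$$
With finite variance only, (3) holds with the extra factor $\omega_t=\sigma^2+\max_{s\le t}w_s^2$.

(b) With probability at least $1-\delta$,
$$\lambda_t\ge\mathcal I_t/4-c_{m,n}\big(L_t+\log(1/\delta)\big),$$
where $c_{m,n}$ depends only on $m$ and $n$.

For sub-Gaussian noise this gives $|e_t|^2=O(L_t/N_t)$ in the recurrent case of Theorem 1. It also gives $e_t\to0$ a.s. on $\{L_t=o(\mathcal I_t)\}$, even for divergent trajectories.

The model equation gives $L_t=O(\log t+\log\lambda_{\max}(V_t))$ a.s. So (3) implies (1) whenever $\lambda_{\max}(V_t)$ grows at least like a power of $t$, and it can be much stronger. For example, take Gaussian noise, $\phi(y)=(y,e^{-y^2},e^{y^2})$ and $\theta=(1,0,0)$. Then $y_t$ is a random walk and $\lambda_t\asymp N_t=t^{1/2+o(1)}$. The bound (1) is $t^{1/2+o(1)}$, whereas (3) is $t^{-1/2+o(1)}$.

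**Theorem 4 (positive recurrence suffices).** Assume (H) and that the chain is positive recurrent, that is, $\lim N_t/t>0$. Then $e_t\to0$ a.s. No moment of $\phi$ or of the stationary law is required.

**Theorem 5 (sharpness).** Let $0<\epsilon_t\to0$ be arbitrary. Take $n=1$, $m=2$, $M=1$, $y_0=0$, $\theta=(1,0)$ and $N(0,1)$ noise. There is a $C^\infty$ map $\phi$ with linearly independent components such that, almost surely,
$$N_t\ge\epsilon_tt\ \text{ eventually},\qquad \limsup_t|\hat\theta_t|=\infty,\qquad \limsup_t\frac{e_t^\top V_te_t}{L_t}>0.$$

This example satisfies Assumptions A1′ and A2 of [1], so the truncation there cannot be removed. It also shows that:

- the exceptional null set in Theorem 2 can be nonempty;
- the order $L_t$ in Theorem 3(a) is attained;
- no sublinear lower bound on $N_t$ can replace the hypothesis of Theorem 4.

Theorem 1 sharpens [1] using classical Markov chain methods; compare [12]. To my knowledge, Theorems 2–5 are new.

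Throughout, $\mathcal D$ is a countable dense subset of the unit sphere. By a finite-net argument, every sequence $a_t\in\mathbb R^m$ satisfies
$$\limsup_t|a_t|=\sup_{u\in\mathcal D}\limsup_t|u^\top a_t|.\tag{4}$$

## 3. Proof of Theorem 1

Given $X_0$, the state $X_n$ has density $\prod_{k=1}^n\rho(y_k-\theta^\top\phi(X_{k-1}))$. By (H), this density is bounded below when $X_0$ and $X_n$ range over compact sets. So the chain is Lebesgue-irreducible and compact sets are small. We use these standard facts about such chains [10, Chapters 8–10 and 17].

1. Either every small set is a.s. visited finitely often, or the chain is Harris recurrent on an absorbing set with Lebesgue-null complement.
2. A Harris recurrent chain has an invariant measure $\pi$, unique up to scale. It is finite on small sets and dominates Lebesgue measure. Bounded harmonic functions are constant.
3. If $\pi(B)=1$ and $h\in L^1(\pi)$, then $N_t^{-1}\sum_{s<t}h(X_s)\to\pi(h)$ a.s. from every starting point.
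4. Let $X_0\sim\pi|_B$, and let $0=\tau_0<\tau_1<\cdots$ be the visits to $B$. The excursions between visits form a stationary ergodic sequence, and $E\sum_{s<\tau_1}h(X_s)=\pi(h)$ for $h\ge0$.

Since $X_n$ has a density, it lies a.s. in the absorbing set of fact 1. This proves the dichotomy.

**(a)** Put $\psi(z)=\phi(z)1\{|z|\le R\}$ and drop the superscript $R$. Let $q(x)=\pi((x^\top\psi)^2)$. This is a positive definite quadratic form on the subspace $H=\{q<\infty\}$. Let $\Sigma$ be its inverse on $H$, extended by zero on $H^\perp$. Then
$$u^\top\Sigma u=\sup_x\{2u^\top x-q(x)\},\qquad\|\Sigma\|=1/\Lambda_R.$$
We prove the stronger statement
$$N_tV_t^{-1}\to\Sigma\quad\text{a.s.}\tag{5}$$

We have
$$N_tu^\top V_t^{-1}u=\sup_x\{2u^\top x-x^\top V_tx/N_t\}.$$
By fact 3, $x^\top V_tx/N_t\to q(x)$ for all $x\in H$. So the lower limit of the left side is at least $u^\top\Sigma u$.

For an integer $r\ge R_\phi$, define $q_r$ by restricting the integral in $q$ to $|z|\le r$. Discarding the other observations and applying fact 3, we find that the upper limit is at most
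$$a_r=\max_x\{2u^\top x-q_r(x)\}.$$
The forms $q_r$ are positive definite and increasing, so the maximizers are bounded. If $x^*$ is a limit point of the maximizers, then $\lim_r a_r\le2u^\top x^*-q_{r'}(x^*)$ for every $r'$. Letting $r'\to\infty$ gives $\lim_r a_r\le u^\top\Sigma u$. This proves (5), and taking norms proves (a).

**(b)** Fix $u$ and first take $X_0\sim\pi|_B$. By fact 4, the sums
$$\sum_{\tau_k\le s<\tau_{k+1}}u^\top\psi(X_s)w_{s+1}$$
are stationary ergodic martingale differences with variance $\sigma^2q(u)$. Such sequences satisfy the Hartman–Wintner LIL [11].

By Doob's inequality, the largest absolute partial sum within excursion $k$ is square integrable. By stationarity and Borel–Cantelli it is $o(\sqrt k)$ a.s. Hence
$$\limsup_t\frac{|u^\top S_t|}{\sqrt{2N_t\log\log N_t}}=\sigma\sqrt{q(u)}\quad\text{a.s.}$$
This event is shift invariant, so its probability is a bounded harmonic function of $X_0$. It therefore has probability one from every starting point.

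By (5), $N_te_t=(\Sigma+o(1))(e_0+S_t)$. Since $q(\Sigma u)=u^\top\Sigma u$, equation (4) gives (2). ∎

## 4. Proof of Theorem 2

Give $\theta$ the prior $N(\hat\theta_0,\sigma^2I)$ and put $P_t=V_t^{-1}$. By Bayes' formula, the posterior at time $t$ is $N(\hat\theta_t,\sigma^2P_t)$. Martingale convergence of its first two moments shows that $\hat\theta_t\to\theta$ a.s. on $\{P_t\to0\}$. This is Sternby's argument [3].

The innovations
$$\iota_{t+1}=\frac{y_{t+1}-\hat\theta_t^\top\phi_t}{\sigma\sqrt{1+\phi_t^\top P_t\phi_t}}$$
are i.i.d. $N(0,1)$ and generate the same filtration as the observations. On an extension of the probability space, write $\iota_{t+1}=W(t+1)-W(t)$ for a Brownian motion $W$.

Fix $u\in\mathcal D$ and set
$$v_t=u^\top P_tu,\qquad c_t=\frac{u^\top P_t\phi_t}{\sqrt{1+\phi_t^\top P_t\phi_t}}.$$
The least squares recursion gives
$$u^\top(\hat\theta_t-\hat\theta_0)=\sigma\int_0^tc_{\lfloor s\rfloor}\,dW(s),\qquad c_t^2=v_t-v_{t+1},\qquad v_0=1.$$
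By the Dambis–Dubins–Schwarz theorem [18, Chapter V], on a further extension there is a Brownian motion $W_u$ with $u^\top(\hat\theta_t-\hat\theta_0)=\sigma W_u(1-v_t)$.

On $\{\lambda_t\to\infty\}$ the clock $1-v_t$ ends at the *deterministic* time 1, so we can reverse time there. The process $\widetilde W(v)=W_u(1-v)-W_u(1)$ is a Brownian motion on $[0,1]$, and
$$u^\top e_t=\sigma\widetilde W(v_t)\quad\text{on }\{\lambda_t\to\infty\}.$$
On this event, the Brownian LIL at zero gives
$$\limsup_t\frac{|u^\top e_t|}{\sqrt{2v_t\log\log(1/v_t)}}\le\sigma,\quad\text{with equality if }v_{t+1}/v_t\to1.\tag{6}$$

To justify equality, take a rational $r\in(0,1)$. By the Gaussian maximal inequality and Borel–Cantelli, the oscillation of $\widetilde W$ on $[r^{k+2},r^k]$ is eventually at most $4\sqrt{(1-r^2)r^k\log k}$. Letting $r\uparrow1$ shows that, on a single event of probability one, the LIL upper limit is attained along every sequence decreasing to zero with successive ratios tending to one.

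By Fubini's theorem, for a.e. $\theta$, statement (6) holds a.s. for all $u\in\mathcal D$. Fix such a $\theta$. We have $v_t\le1/\lambda_t$, and $v\log\log(1/v)$ is increasing near zero. So (4) gives (a).

In case (b), equation (5) gives $N_tv_t\to u^\top\Sigma u$. If this limit is positive, then $v_{t+1}/v_t\to1$. Whether it is positive or zero, (6) yields
$$\limsup_t\frac{N_t(u^\top e_t)^2}{2\log\log N_t}=\sigma^2u^\top\Sigma u.$$
Now apply (4). ∎

## 5. Proof of Theorem 3

At most $m$ observations determine the scale of the design in every direction. We change the measure so that these observations are known in advance, at a cost depending only on the outputs. The argument uses barycentric spanners [13], a union bound as in sample compression [14], and the method of mixtures [15].

### 5.1 Revealing a few observations in advance

Fix $t$. Let $\mathcal J$ be the family of subsets of $\{0,\dots,t-1\}$ of size at most $m$, so that $|\mathcal J|\le(1+t)^m$. For $J\in\mathcal J$ put
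$$K=K(J)=\{j-i:j\in J,\ 0\le i<n\}\cap\{1,\dots,t\},\qquad |K|\le mn.$$

Define a law $P_J$ for $(y_1,\dots,y_t)$ as follows. First draw $y_k$, $k\in K$, independently with density
$$h(y)=\tfrac12\bar\rho(1+\bar\rho|y|)^{-2}.$$
Then generate the other coordinates in order from the model equation, using fresh noise. We regard $w_k=y_k-\theta^\top\phi_{k-1}$ as a function of the path.

Let $\mathcal H_s=\sigma(y_k:k\in K\text{ or }k\le s)$. The vectors $\phi_j$, $j\in J$, are $\mathcal H_0$-measurable. If $s+1\notin K$, then under $P_J$ the variable $w_{s+1}$ has density $\rho$ and is independent of $\mathcal H_s$.

**Lemma 6.** Let $Z_J\ge0$ be functions of the path with $E_JZ_J\le1$. Under the true law, with probability at least $1-\delta$,
$$\log Z_J\le2mnL_t+\log(1/\delta)\quad\text{for all }J\in\mathcal J.$$

*Proof.* The true path density is $\prod_k\rho(w_k)$. The density of $P_J$ is obtained by replacing $\rho(w_k)$ with $h(y_k)$ for $k\in K$. Therefore
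$$E\Big[Z_J\prod_{k\in K}\frac{h(y_k)}{\rho(w_k)}\Big]\le E_JZ_J\le1 .$$
Apply Markov's inequality and a union bound over $\mathcal J$, and use $\rho(w_k)/h(y_k)\le2(1+\bar\rho Y_t)^2$. ∎

Among the bases of $\operatorname{span}\{\phi_s:s<t\}$ formed from these vectors, choose one of maximal volume. Let $J^*\in\mathcal J$ be its index set. By Cramer's rule, every $\phi_s$ with $s<t$ is a combination of $(\phi_j)_{j\in J^*}$ with coefficients in $[-1,1]$.

### 5.2 Part (a)

For $J\in\mathcal J$ define $c_s\in[-1,1]^J$ as follows. If $(\phi_j)_{j\in J}$ are linearly independent and $\phi_s$ is a combination of them with coefficients in $[-1,1]$, let $c_s$ be the coefficient vector. Otherwise let $c_s=0$. Then $c_s$ is $\mathcal H_s$-measurable.

Let $C$ be the matrix with rows $c_0^\top,\dots,c_{t-1}^\top$. Write $w=(w_1,\dots,w_t)=w^K+w^\circ$, where $w^K$ keeps the coordinates in $K$ and $w^\circ$ keeps the others. Successive conditioning gives, for every $a\in\mathbb R^J$,
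$$E_J\exp\big(a^\top C^\top w^\circ-\nu^2|Ca|^2/2\big)\le1.$$
Integrating over $a\sim N(0,\nu^{-2}I)$ gives $E_JZ_J\le1$, where
$$Z_J=\det(I+C^\top C)^{-1/2}\exp\Big(\frac{(w^{\circ})^\top C(I+C^\top C)^{-1}C^\top w^\circ}{2\nu^2}\Big).$$

Let $\Pi$ be the orthogonal projection onto the column space of the design matrix, so that $Q_t=|\Pi w|^2$. For $J=J^*$, the matrix $C$ has the same column space. It also contains an identity submatrix, so $I+C^\top C\preceq2C^\top C$. Hadamard's inequality gives $\det(I+C^\top C)\le(1+t)^m$. Hence
$$\log Z_{J^*}\ge\frac{|\Pi w^\circ|^2}{4\nu^2}-\frac m2\log(1+t).$$
By Lemma 6, with probability at least $1-\delta/2$,
$$|\Pi w^\circ|^2\le4\nu^2\big(\tfrac52mnL_t+\log(2/\delta)\big).$$

Next, $E\exp(w_1^2/(4\nu^2))\le\sqrt2$. A union bound under the true law shows that, with probability at least $1-\delta/2$,
$$|w^{K(J)}|^2\le4\nu^2\big(mnL_t+\log(2/\delta)\big)\quad\text{for all }J\in\mathcal J.$$
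The inequality $Q_t\le2|\Pi w^\circ|^2+2|w^K|^2$ now gives the stated bound. To obtain (3), take $\delta=t^{-2}$, apply Borel–Cantelli, and use
$$\lambda_t|e_t|^2\le e_t^\top V_te_t\le2Q_t+2|e_0|^2.$$

For finite-variance noise, the elementary inequality $e^{z-z^2/2}\le1+z+z^2/2$ gives
$$E\exp\big(bw_1-b^2(w_1^2+\sigma^2)/2\big)\le1$$
for all real $b$; compare [16]. Multiply these factors over $s+1\notin K$, with $b=a^\top c_s$, and integrate over $a\sim N(0,\sigma^{-2}I)$. The resulting $Z_J$ satisfies $E_JZ_J\le1$. Bounding $w_{s+1}^2+\sigma^2$ by $\omega_t$ gives
$$\log Z_{J^*}\ge\frac{|\Pi w^\circ|^2}{4\omega_t}-\frac m2\log(1+t\omega_t/\sigma^2).$$
Also $|w^K|^2\le mn\omega_t$, and $\omega_t=O(t)$ a.s. Lemma 6 and Borel–Cantelli give $Q_t=O(\omega_tL_t)$ a.s.

### 5.3 Part (b)

Put $\|x\|_J^2=\sum_{j\in J}(x^\top\phi_j)^2$. Scan $\mathcal D$ in a fixed order. Keep $x$ if $\|x\|_J<\sqrt t$ and its $\|\cdot\|_J$-distance from every vector already kept exceeds $(mt)^{-1/2}$. The resulting set $\mathcal N_J$ is $\mathcal H_0$-measurable. By volume comparison it has at most $D=(1+2t\sqrt m)^m$ elements.

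Call $s\in[n,t-1]$ *free* if $\{s-n+1,\dots,s\}\cap K=\emptyset$. At most $mn^2$ indices are not free. Write $\ell_s(x)=\min\{1,(x^\top\phi_s)^2\}$. For free $s$ and $\mathcal H_0$-measurable $x$,
$$E_J[\ell_s(x)\mid\mathcal H_{s-n}]=\kappa(X_{s-n},x).$$
Since $e^{-\ell}\le1-\ell/2$ on $[0,1]$, we get
$$E_J\big[e^{\kappa(X_{s-n},x)/2-\ell_s(x)}\mid\mathcal H_{s-n}\big]\le1.$$
Condition successively within each residue class modulo $n$, and apply Hölder's inequality across the classes. This shows that $E_JZ_J\le1$ for
$$Z_J=\frac1D\sum_{x\in\mathcal N_J}\exp\Big(\frac1n\sum_{s\text{ free}}\big[\tfrac12\kappa(X_{s-n},x)-\ell_s(x)\big]\Big).$$

If $\lambda_t>t$, there is nothing to prove, because $\mathcal I_t\le t$. Otherwise a unit eigenvector $x$ for $\lambda_t$ has $\|x\|_{J^*}<\sqrt t$. So some $x'\in\mathcal N_{J^*}$ lies within distance $(mt)^{-1/2}$ of it. The choice of $J^*$ gives $\sum_{s<t}(z^\top\phi_s)^2\le mt\|z\|_{J^*}^2$ for all $z$. Hence
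$$\sum_{s<t}\ell_s(x')\le2(\lambda_t-1)+2=2\lambda_t.$$
On the event of Lemma 6 we conclude that
$$\tfrac12(\mathcal I_t-mn^2)-2\lambda_t\le n\big(\log D+2mnL_t+\log(1/\delta)\big).$$
This is (b). ∎

## 6. Proof of Theorem 4

We use the recursion of Lai and Wei [2], but do not bound the leverages by a log-determinant. Put
$$G_t=S_t^\top V_t^{-1}S_t,\quad a_t=\phi_t^\top V_t^{-1}\phi_t,\quad b_t=\frac{\phi_t^\top V_t^{-1}S_t}{1+a_t},\quad h_t=\frac{a_t}{1+a_t}.$$
The Sherman–Morrison formula gives
$$G_{t+1}=G_t-(1+a_t)b_t^2+2b_tw_{t+1}+h_tw_{t+1}^2.$$
By the martingale strong law, $\sum_{s<t}b_sw_{s+1}=o(\sum_{s<t}b_s^2)+O(1)$ a.s. Thus
$$G_t\le O(1)+\sum_{s<t}h_sw_{s+1}^2.$$

For every $r$,
$$h_s\le1\{|X_s|>r\}+\lambda_s^{-1}\sup_{|z|\le r}|\phi(z)|^2.$$
Theorem 1 gives $\liminf\lambda_t/t>0$. By the ergodic theorem,
$$\limsup_t\frac1t\sum_{s<t}h_s\le\frac{\pi(|z|>r)}{\pi(\mathbb R^n)}.$$
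Letting $r\to\infty$ gives $\sum_{s<t}h_s=o(t)$.

Finally, $h_sw_{s+1}^2\le Ah_s+w_{s+1}^21\{w_{s+1}^2>A\}$ for every $A>0$. Apply the strong law and let $A\to\infty$ to obtain $G_t=o(t)$. Therefore $|e_t|^2\le2(G_t+|e_0|^2)/\lambda_t\to0$. ∎

## 7. Proof of Theorem 5

The chain will make rare excursions during which $y$ doubles at each step. During such an excursion, one combination of the two features is a function of future noise, and this biases the estimator. The same mechanism causes inconsistency in vector autoregressions with a repeated explosive root, as found by Nielsen and analysed in [17]. Here we embed it in a recurrent scalar model.

Enlarging $\epsilon_t$, assume $\epsilon_t\ge t^{-1/2}$. We may take $e_0=0$, because $V_t^{-1}e_0$ is bounded in both the Euclidean norm and the $V_t$-norm. Notation introduced below is local to this section.

### 7.1 Construction

Set $F_0=d_0=1$. Given the earlier levels, define
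$$\eta_k=\frac1{3k},\quad\beta_k=\frac{\eta_k^2}{200F_{k-1}^2},\quad c_k=\rho(k+2+F_{k-1}),\quad H_k=\frac{2^k}{c_k\beta_k}.$$
For a large integer $d_k$, put
$$\gamma_k=H_k/d_k,\qquad A_k=d_k^{1/4},\qquad F_k=2^{d_k+1}A_k.$$
Take $d_k$ so large that
$$d_k\ge32\cdot4^k,\quad A_k>4F_{k-1},\quad\gamma_k\le4^{-k}d_{k-1}^{-2},\quad P(|w_1|>A_k/4)\le d_k^{-2},\tag{7}$$
and
$$2^{k+3}H_k\sqrt{\epsilon_t}\le2^{-k}\quad\text{for all }t\ge2^{-k-1}/\gamma_k.\tag{8}$$
Section 7.3 imposes one more largeness condition on $d_k$, which does not depend on later levels.

Define a *gate* and a *corridor* by
$$G_k=[-k-1-\gamma_k,\,-k-1],\qquad J_k=[A_k/2,\ \tfrac34\,2^{d_k}A_k].$$
Let $E_k$ be the union of the four intervals of length $d_k^{-2}$ adjoining their endpoints from outside. The sets $D_k=G_k\cup J_k\cup E_k$ are disjoint, and each compact set meets only finitely many of them.

Choose smooth functions $0\le g\le f$ such that:

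- $f=A_k$ on $G_k$, and $f(y)=2y$ on $J_k$;
- $f\le F_k$ on $D_k$, and $f=0$ outside $\bigcup_kD_k$;
- $g=\eta_k2^jA_k$ on $[\frac78 2^jA_k,\frac98 2^jA_k]$ for $0\le j<d_k$;
- $g=0$ outside $\bigcup_kJ_k$.

These functions are linearly independent. With $\phi=(f,g)$, the model is $y_{t+1}=f(y_t)+w_{t+1}$.

Say that a *$k$-accident* occurs at time $s\ge1$ if
$$|w_s|>A_k/4\quad\text{or}\quad y_s\in E_k\cup\bigcup_{l>k}(G_l\cup E_l).$$
By (7) and $\rho\le1/2$, its conditional probability given the past is at most $p_k=4d_k^{-2}$.

### 7.2 Recurrence

Among the times $1,\dots,t$, let $U_k(t)$ count visits to $G_k$, let $W_k(t)$ count $k$-accidents, and let $n_t$ count visits to $[-1,0]$.

Suppose that $y_s\in J_k$ and no $k$-accident occurs at $s-1$ or $s$. Then $A_k/4\le f(y_{s-1})\le F_k$. But $f<A_k/4$ outside $\bigcup_{l\ge k}D_l$, and $f>F_k$ on $J_l$ for $l>k$. So either $y_{s-1}\in G_k$, or $y_{s-1}\in J_k$ and $y_s\ge\frac32y_{s-1}$.

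The ratio of the endpoints of $J_k$ is less than $(3/2)^{2d_k+1}$. Thus every visit to $D_k$ occurs at most $2d_k+1$ steps after a visit to $G_k$ or a $k$-accident. It follows that
$$\#\{s\le t:y_s\in D_k\}\le4d_k\big(U_k(t)+W_k(t)\big).\tag{9}$$

We need a counting bound. Let $\mathcal A_s\subset\mathcal B_s$ be adapted events with $P(\mathcal A_s\mid\text{past})\le pP(\mathcal B_s\mid\text{past})$. Then
$$P\Big(\exists t:\sum_{s\le t}1_{\mathcal A_s}>Kp\sum_{s\le t}1_{\mathcal B_s}\Big)\le\sum_{j\ge1}(e/K)^j.\tag{10}$$
Indeed, on this event there is a $j\ge1$ such that $\mathcal A$ occurs at $j$ of the first $r=\lfloor j/(Kp)\rfloor$ occurrences of $\mathcal B$. For each $j$, this has probability at most $\binom rjp^j\le(e/K)^j$.

Since $f\ge0$, the conditional density of $y_s$ is increasing on $(-\infty,0]$. Hence
$$P(y_s\in G_k\mid\text{past})\le\gamma_kP(y_s\in[-1,0]\mid\text{past}).\tag{11}$$
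Apply (10) twice with $K=2^k$: to accidents, with $\mathcal B_s$ the sure event, and to gate visits, with $\mathcal B_s=\{y_s\in G_k\cup[-1,0]\}$. Note that $2^k\gamma_k\le1/2$. By Borel–Cantelli, there is a.s. a $k_0$ such that, for all $k\ge k_0$ and all $t$,
$$W_k(t)\le2^kp_kt,\qquad U_k(t)\le2^{k+1}\gamma_kn_t.\tag{12}$$

For each $k<k_0$, the first bound in (12) holds for large $t$ by the martingale strong law. For these $k$, (11) and Lévy's conditional Borel–Cantelli lemma give $U_k(t)=O(1+n_t)$. The time spent outside $\bigcup_kD_k$ is also $O(1+n_t)$, since from there the next output lies in $[-1,0]$ with probability greater than $1/3$.

By (7), $\sum_k4d_k2^kp_k\le1/2$. Summing (9) over $k$ gives, for large $t$,
$$t/2\le O(1+n_t)+n_t\sum_{k\ge k_0:\,U_k(t)\ge1}2^{k+3}H_k .$$
By (12), every index in the last sum satisfies $t\ge2^{-k-1}/\gamma_k$. So (8) bounds the sum by $\epsilon_t^{-1/2}$. Thus $t\sqrt{\epsilon_t}=O(1+n_t)$. Since $N_t\ge n_t-1$, $\epsilon_t\to0$ and $\epsilon_tt\to\infty$, we obtain $N_t\ge\epsilon_tt$ eventually.

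### 7.3 Inconsistency

Fix $k$ and the earlier levels. Drop the subscript $k$ from $A,d,\beta,\eta$, and write $F=F_{k-1}$. Below, $o(\cdot)$ and $O(\cdot)$ refer to $d\to\infty$. They are uniform over later levels satisfying (7).

**Entering the corridor.** Let $T$ be the first visit to $\bigcup_{l\ge k}D_l$. Before $T$ we have $f\le F$, so each step enters $G_k$ with conditional probability at least $c_k\gamma_k$. Hence $ET\le2^{-k}\beta d$.

With probability at least $1-2^{-k}-o(1)$, we therefore have $T\le\beta d$, no $k$-accident up to time $2d$, and $\sum_{s\le\beta d}w_{s+1}^2\le2\beta d$. On this event $|y_T|\le F+A/4<A/2$, which forces $y_T\in G_k$.

The variables $\xi_j=w_{T+1+j}$, $j\ge0$, are i.i.d. $N(0,1)$. Put
$$\zeta=\sum_{i\ge0}2^{-i}\xi_i,\qquad r_j=\sum_{i\ge1}2^{-i}\xi_{j+i}.$$
By Markov's inequality and the ergodic theorem, with probability $1-o(1)$,
$$\sum_{i\ge0}2^{-i}|\xi_i|\le A/8,\qquad\Big|\sum_{j<d}2^j\xi_{j+1}\Big|\le2^dd^{1/4},\qquad\sum_{j<d}\xi_{j+1}^2\le2d,$$
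$$\sum_{j<d}r_j^2=(\tfrac13+o(1))d,\qquad\sum_{j<d}r_j\xi_{j+1}=(\tfrac12+o(1))d .$$

Work on the intersection of all these events. By induction, for $0\le j<d$,
$$y_{T+1+j}=2^j\Big(A+\sum_{i\le j}2^{-i}\xi_i\Big)=2^j(A+\zeta)-r_j\in[\tfrac78 2^jA,\tfrac98 2^jA].$$
So for $u\in\mathbb R^2$,
$$v_j(u):=u^\top\phi_{T+1+j}=\alpha(u)2^j-2u_1r_j,\qquad\alpha(u)=2u_1(A+\zeta)+\eta Au_2.$$

**The least squares objective.** Let $t=T+1+d$. The error $e_t$ maximizes $\mathcal Q(u)=2u^\top S_t-u^\top V_tu$, and $\mathcal Q(e_t)=e_t^\top V_te_t$. Write $\mathcal Q=\mathcal Q_0+\mathcal Q_1$, where
$$\mathcal Q_1(u)=\sum_{j<d}\big(2v_j(u)\xi_{j+1}-v_j(u)^2\big).$$
Applying $-w^2-2a^2\le2aw-a^2\le w^2$ to the terms with $s\le T$ gives
$$-2\beta d-|u|^2(1+4F^2\beta d+2A^2)\le\mathcal Q_0(u)\le2\beta d.$$

Choose $u^*$ with $u_1^*=-3/4$ and $\alpha(u^*)=0$. Then $|u^*|\le2/\eta$ and $v_j(u^*)=\frac32r_j$. Hence $\mathcal Q_1(u^*)=(\frac34+o(1))d$ and $\mathcal Q_0(u^*)\ge-(0.09+o(1))d$. For large $d$, therefore,
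$$e_t^\top V_te_t\ge0.6\,d,\qquad\mathcal Q_1(e_t)\ge d/2.\tag{13}$$

**The error is large.** Suppose that $u=e_t$ satisfies $|u|\le k$. Since $\mathcal Q_1(u)\ge0$, Cauchy–Schwarz gives $\sum_{j<d}v_j(u)^2\le8d$. The term $j=d-1$ then gives $|\alpha(u)|2^d=O(\sqrt d)$. By (13),
$$d/2\le2\sum_{j<d}v_j(u)\xi_{j+1}=-2u_1d+o(d).$$
So $|u_1|\ge\frac14-o(1)$, and
$$|u_2|\ge\frac{2|u_1|(A+\zeta)-|\alpha(u)|}{\eta A}\ge\big(\tfrac{21}{16}-o(1)\big)k.$$
For large $d$ this contradicts $|u|\le k$.

Finally, $t\le2d$ and $Y_t\le F_k+A/4$, so $L_t\le d$ for large $d$. We can thus choose $d_k$ so that, with probability at least $1-2^{1-k}$, some time $t>d_k$ satisfies
$$|e_t|>k\quad\text{and}\quad e_t^\top V_te_t\ge0.6\,L_t.$$
By Borel–Cantelli, this holds a.s. for all large $k$. ∎
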